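# Massive Event-Shape Distributions at N³LL: the Two-Loop bHQET Jet Function in the P- and E-Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event shapes for massive quarks in the P- and E-schemes are known to N²LL. We compute analytically the two-loop jet function of boosted Heavy Quark Effective Theory (bHQET) in these schemes. It is the last ingredient needed for N³LL resummation of thrust, heavy jet mass and C-parameter in the bHQET regime. The measurement is linear in the total momentum of the light particles, so its difference from 2-jettiness reduces to a finite one-dimensional integral, valid for a continuous family of schemes. The same integrand reproduces known two-loop anomalous dimensions and a combination of published two-loop constants. We also obtain two of the four three-loop color structures, the leading-flavor terms to all orders, and the light-flavor part of the two-loop SCET jet function with exact mass dependence.

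## 1 Introduction

Event shapes in $e^+e^-$ annihilation have long served to measure the parameters of QCD, and for massless quarks their large logarithms were summed to N³LL many years ago [2]. For a heavy quark of mass $m$, a new tower of logarithms appears close to threshold. It is summed by matching Soft-Collinear Effective Theory (SCET) onto bHQET [3].

For 2-jettiness this program is well advanced. The bHQET jet function is known at two [4] and three loops [5], the matching coefficient [6] and the massive SCET jet function [7] at two loops, and the distribution at N³LL [8]. However, the definition of an event shape for massive particles depends on a scheme [9], and the original thrust and C-parameter belong to the P-scheme. Bris, Mateu and Preisser [1] showed that the P- and E-schemes share their jet functions, computed these at one loop, and reached N²LL. They left the $\mathcal O(\alpha_s^2)$ extension open, and to our knowledge it has remained so. In this article we solve that problem in bHQET. The main result is Eq. (4.14).

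Several two-loop computations involve the same pair of Wilson lines, one time-like and one light-like. This dipole enters the top-pair threshold soft function [10], integrated subtraction terms [11], and the fully differential soft function of Liu and Monni [12]. Our two-loop function should correspond to a degenerate limit of their dipole terms, with a light-like measurement vector. Bason et al. [13] have recently computed the two-loop spectrum of soft radiation from massive quarks, differential in transverse momentum and rapidity. Our intermediate result (4.9) is a spectrum of that kind, and we claim no priority for it. We derive it independently and have not compared it with Refs. [12, 13].

Organizing correlated emissions by their total momentum follows the work on soft-gluon effective couplings [14]. Computing only the difference from a known reference function is also a standard device, see e.g. Ref. [15]. Our two-loop bHQET result uses two published computations as input: the one-loop soft current [16] and the 2-jettiness jet function [4].

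The outline is as follows. Sections 2 and 3 set up the measurement and the factorization theorem. The two-loop computation and its checks are in Sec. 4. Section 5 treats light-flavor terms at higher orders and in SCET, Sec. 6 gives the resummed cross section, and Sec. 7 concludes. The integrals are solved in Appendices A and B.

## 2 Massive Schemes

Let us replace the energy of each particle in the definition of the event shape by $(|\vec p_i|^2+r\,m_i^2)^{1/2}$, with $r\ge0$. Then $r=1$ is the M-scheme (2-jettiness) and $r=0$ is the P-scheme. The E-scheme agrees with the P-scheme at leading power in the collinear limit [1]. The $n$-collinear contribution to thrust at center-of-mass energy $Q$ is

$$Q\tau_n=\sum_i\frac{\vec p_{i\perp}^{\;2}+r\,m_i^2}{p_i^-}\,,\qquad p^+=n\cdot p\,,\quad p^-=\bar n\cdot p\,. \tag{2.1}$$

For the M-, P- and E-schemes the same expression applies to the hemisphere mass and to $C/6$ [1].

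In bHQET the jet contains one heavy quark of velocity $v$, which we take to be stable, and any number of massless partons. Let $K\ll m$ be the total momentum of the latter in the frame $v^+=v^-=1$. In the center-of-mass frame they contribute $mK^+/Q$ to Eq. (2.1). The heavy quark has $p^-=Q(1-K^-/m)$ and $\vec p_\perp=-\vec K_\perp$. Therefore

$$\hat s\equiv\frac{Q^2\tau_n-r\,m^2}{m}=K^++r\,K^-+\mathcal O(K^2/m)\,. \tag{2.2}$$

At any multiplicity, the measurement depends only on $K^+$ and $K^-$. We shall use

$$E=K^++K^-,\qquad z=\frac{K^-}{E},\qquad \hat s=\lambda E,\qquad \lambda=\bar z+rz\,. \tag{2.3}$$

Here $\bar z=1-z$, and likewise for other fractions. We abbreviate $L=\ln z$ and $\bar L=\ln\bar z$.

## 3 Factorization Theorem

At leading power, the Laplace transform of the partonic distribution with respect to $\tau-\tau_{\min}$ is [1, 3]

$$\tilde\sigma_r(N)=\sigma_0\,H\,H_m\,\bigl[m\tilde B_r(\nu)\bigr]^2\,\tilde S_\tau(N/Q)\,,\qquad \nu=Nm/Q^2 . \tag{3.1}$$

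Only the jet function depends on the scheme. The heavy-quark field can be traded for a Wilson line $W_v$ [4]. Momentum conservation fixes the residual momentum of the heavy quark and leaves $K$ free, so that

$$m\tilde B_r(\nu)=\frac1{N_c}\,{\rm tr}\,\langle0|\overline T[W_n^\dagger W_v]\;e^{-\nu(\hat K^++r\hat K^-)}\;T[W_v^\dagger W_n]|0\rangle . \tag{3.2}$$

We define $a=\alpha_s(\mu)/(4\pi)$ with $n_\ell$ massless flavors, $\tilde L=\ln(\mu\nu e^{\gamma_E})$, and

$$\beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_\ell\,,\qquad \chi=\bigl(\tfrac{67}9-2\zeta_2\bigr)C_A-\tfrac{20}9T_Fn_\ell\,. \tag{3.3}$$

The cusp anomalous dimension is $4C_Fa\,(1+\chi a+\dots)$. The $\overline{\rm MS}$ jet function has the form

$$\ln m\tilde B_r=a\bigl[4C_F(\tilde L^2+\tilde L)+b_1\bigr]+a^2\Bigl[\tfrac83C_F\beta_0\tilde L^3+4C_F(\chi+\beta_0)\tilde L^2+(\gamma_1+2\beta_0b_1)\tilde L+b_2\Bigr]. \tag{3.4}$$

For 2-jettiness, Eqs. (39) and (41) of Ref. [4] give $b_1^J=C_F(4+\zeta_2)$ and

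$$\begin{aligned}
\gamma_1&=C_FC_A\bigl(\tfrac{1396}{27}-\tfrac{46}3\zeta_2-20\zeta_3\bigr)+C_FT_Fn_\ell\bigl(\tfrac83\zeta_2-\tfrac{464}{27}\bigr),\\
b_2^J&=C_FC_A\bigl(\tfrac{5918}{81}+\tfrac{139}{18}\zeta_2-\tfrac{101}9\zeta_3-\tfrac{17}2\zeta_4\bigr)+C_FT_Fn_\ell\bigl(-\tfrac{2248}{81}-\tfrac{10}9\zeta_2+\tfrac49\zeta_3\bigr).
\end{aligned}\tag{3.5}$$

Our task is to compute $\Delta_r\equiv\ln(\tilde B_r/\tilde B_1)$.

## 4 bHQET Jet Function Computation

We work in $d=4-2\varepsilon$ dimensions, where purely virtual graphs are scaleless. By non-Abelian exponentiation [17], the bare function obeys

$$\ln m\tilde B_r^{\rm bare}=\int{\rm d}\omega\;e^{-\nu\lambda E}, \tag{4.1}$$

where ${\rm d}\omega$ is the spectrum of correlated emissions. It does not depend on $r$, and it has no $C_F^2$ term at two loops.

For one gluon the squared amplitude is $4g^2C_FK^+/(K^-E^2)$. The phase space times $g^2$ equals $a_0\Lambda\,{\rm d}K^+{\rm d}K^-$, with

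$$\Lambda=\frac{e^{\varepsilon\gamma_E}}{\Gamma(1-\varepsilon)}\Bigl(\frac{\mu^2}{K^+K^-}\Bigr)^{\varepsilon},\qquad a_0=a\Bigl(1-\frac{a\beta_0}{\varepsilon}\Bigr).$$

We can therefore write

$${\rm d}\omega=4C_F\frac{{\rm d}E}{E}\,{\rm d}z\,\frac{\bar z}{z}\Bigl\{a_0\Lambda+a_0^2\Lambda^2\bigl[C_A(I_{\rm virt}+I_{gg})+T_Fn_\ell\, I_{q\bar q}\bigr]\Bigr\}. \tag{4.2}$$

The three functions $I$ depend only on $z$ and $\varepsilon$. They will be needed through $\mathcal O(\varepsilon^0)$.

### 4.1 Virtual Radiation

The one-loop soft current for one massive and one massless outgoing line is given in Eqs. (7)–(9) and Sec. 2.2 of Ref. [16]. The variable called $\alpha_i/2$ there equals $z$. Inserted in Eq. (15) of that article, the current multiplies the one-gluon rate by

$$a_0C_A\Bigl(\frac{\mu^2}{zE^2}\Bigr)^{\varepsilon}\Bigl[-\frac2{\varepsilon^2}+5\zeta_2-\frac z{\bar z}L^2+\mathcal O(\varepsilon)\Bigr]. \tag{4.3}$$

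Dividing by $a_0C_A\Lambda$ we find

$$I_{\rm virt}=-\frac2{\varepsilon^2}-\frac{2\bar L}{\varepsilon}+4\zeta_2-\bar L^2-\frac z{\bar z}L^2 . \tag{4.4}$$

### 4.2 Real Radiation

For two partons we set $k_1^-=xK^-$ and $k_1^+=yK^+$, and denote their relative azimuth by $\phi$. We define

$$\xi=zx+\bar zy,\qquad \sigma=xy+\bar x\bar y,\qquad \kappa=\frac{K^2}{K^+K^-}=x\bar y+y\bar x-2\sqrt{x\bar xy\bar y}\,\cos\phi .$$

A squared amplitude $g^4W$, stripped of color factors, contributes $\langle w\rangle$ to $I$. Here $w=(K^-E)^2W/4$, and $\langle\cdot\rangle$ stands for $\int_0^1{\rm d}x\,{\rm d}y\,(x\bar xy\bar y)^{-\varepsilon}$ together with the normalized average over $\phi$ with weight $\sin^{-2\varepsilon}\phi$.

Double-soft amplitudes are known in general [18], but the one we need is short in the gauge $\bar n\cdot A=0$, where only the heavy quark radiates. Let $\vec u_i=\vec k_{i\perp}/k_i^-$ and $\vec u=\vec u_1-\vec u_2$. The two color-ordered amplitudes, with transverse polarization indices $i,j$, are

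$$M_{12}^{ij}=\frac{4u_1^iu_2^j}{\xi E^2}+\frac{2V^{ij}}{EK^2},\qquad M_{21}^{ij}=\frac{4u_1^iu_2^j}{\bar\xi E^2}-\frac{2V^{ij}}{EK^2},$$

$$V^{ij}=(y-x)K^+\delta^{ij}-2k_2^-u^iu_2^j-2k_1^-u_1^iu^j . \tag{4.5}$$

The tensor $V$ comes from the three-gluon vertex. The color sum gives $C_F^2(M_{12}+M_{21})^2-C_FC_A\,M_{12}\cdot M_{21}$. The first term is the product of two single emissions and drops out of the logarithm.

Using $\vec u_i^{\,2}=k_i^+/k_i^-$ and $\vec u^{\,2}=K^2/(k_1^-k_2^-)$, the contractions needed for the second term are

$$V^{ij}V^{ij}=2(K^+)^2\Bigl[(1-\varepsilon)(y-x)^2+\frac{\kappa\,(1+\sigma-2x\bar x-\kappa)}{x\bar x}\Bigr],$$

$$u_1^iV^{ij}u_2^j=\frac{(K^+)^2}{2K^-x\bar x}\bigl[\kappa\,(3y+x-2)-(y-x)(1+\sigma)\bigr].$$

With $\bar z(y-x)=\xi-x$ they combine into

$$w_{gg}=\frac{2(1-\varepsilon)(y-x)^2}{\kappa^2}-\frac4\kappa+\Bigl(\frac{1+\sigma}{\kappa}+1\Bigr)\Bigl(\frac1{\bar x\xi}+\frac1{x\bar\xi}\Bigr)-\frac{2\bar z}{x\bar x\xi\bar\xi}-\frac{4z^2}{\xi\bar\xi}\,. \tag{4.6}$$

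A light-quark pair couples to the current $j=2v/E-\bar n/K^-$. It satisfies $j\cdot k_1=-j\cdot k_2=\bar z(y-x)$ and $j^2=-4K^+/(K^-E^2)$. The Dirac trace gives $W=(8\,j\!\cdot\!k_1\,j\!\cdot\!k_2-2j^2K^2)/(K^2)^2$, that is, $w_{q\bar q}=2/\kappa-2(y-x)^2/\kappa^2$.

The $z$-independent terms need two integrals, solved in Appendix A:

$$\Bigl\langle\frac1\kappa\Bigr\rangle=(3-2\varepsilon)\Bigl\langle\frac{(y-x)^2}{\kappa^2}\Bigr\rangle=-\frac{\Gamma(1-\varepsilon)^4}{\varepsilon(1-2\varepsilon)\Gamma(1-2\varepsilon)^2}\,. \tag{4.7}$$

We include a factor $1/2$ for identical gluons and use the symmetry $(x,y)\to(\bar x,\bar y)$ to obtain

$$I_{q\bar q}=-\frac4{3\varepsilon}-\frac{20}9\,,\qquad I_{gg}=\frac5{3\varepsilon}+\frac{31}9+\sum_{k=1}^4T_k\,,$$

$$T_1=\Bigl\langle\frac{1+\sigma}{\kappa\,x\bar\xi}\Bigr\rangle,\quad T_2=\Bigl\langle\frac{2z-1}{x\bar\xi}\Bigr\rangle,\quad T_3=-\Bigl\langle\frac{2\bar z}{x\xi}\Bigr\rangle,\quad T_4=-\Bigl\langle\frac{4z^2}{\xi}\Bigr\rangle .$$

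These four integrals are also computed in Appendix A. Their sum is

$$\sum_kT_k=\frac2{\varepsilon^2}+\frac{2+2\bar L}{\varepsilon}+4-6\zeta_2-\bar L^2+(2+4z)\bar L+\frac2{\bar z}\bigl[z\,{\rm Li}_2(\bar z)+L\bar L+z(2z-1)L\bigr]. \tag{4.8}$$

### 4.3 Final Result for the Jet Function

When real and virtual terms are added, the only pole left in the square bracket of Eq. (4.2) is $\beta_0/\varepsilon$. Coupling renormalization removes it, and in four dimensions

$${\rm d}\omega=4C_F\frac{{\rm d}E}E\,{\rm d}z\,\Bigl\{\frac{\bar z}z\Bigl[a+a^2\Bigl(\chi+\beta_0\ln\frac{\mu^2}{z\bar zE^2}\Bigr)\Bigr]+a^2C_A\,\varphi(z)\Bigr\}, \tag{4.9}$$

$$\varphi(z)=2\,{\rm Li}_2(\bar z)-L^2+2\bar L^2+\frac{2\bar L}z\,(1+L-\bar L)+(4z-2)(L-\bar L)\,. \tag{4.10}$$

The divergences of Eq. (4.1) come from $E\to0$ and $z\to0$. In $\Delta_r$ the weight is $e^{-\nu\lambda E}-e^{-\nu E}$, which vanishes linearly in both limits. For $r=0$ the $E$ integral also produces logarithms of $\bar z$, which are integrable. The regulator changes the endpoint powers only by $\mathcal O(\varepsilon)$, so we may set $\varepsilon=0$ under the integral. All schemes thus share one renormalization factor, and $\Delta_r$ is also the difference of the renormalized exponents.

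The energy integrals are

$$\int_0^\infty\frac{{\rm d}E}E\bigl(e^{-\nu\lambda E}-e^{-\nu E}\bigr)\Bigl\{1,\ \ln\frac{\mu^2}{E^2}\Bigr\}=-\ln\lambda\;\bigl\{1,\ 2\tilde L+\ln\lambda\bigr\}.$$

For every $r\ge0$ we conclude that

$$\Delta_r=-4C_F\!\int_0^1\!{\rm d}z\,\ln\lambda\,\Bigl\{\frac{\bar z}z\Bigl[a+a^2\Bigl(\chi+2\beta_0\tilde L+\beta_0\ln\frac{\lambda}{z\bar z}\Bigr)\Bigr]+a^2C_A\,\varphi(z)\Bigr\}. \tag{4.11}$$

In the P- and E-schemes $\lambda=\bar z$. The integrals of Appendix B give $\Delta_0=a\,\delta_1+a^2(\delta_2+2\beta_0\delta_1\tilde L)$, with

$$\delta_1=4C_F(\zeta_2-1)\,, \tag{4.12}$$

$$\begin{aligned}\delta_2&=4C_F\bigl[(\zeta_2-1)\chi+(\zeta_2+\zeta_3-2)\beta_0-(11\zeta_4+2\zeta_3-6\zeta_2-3)\,C_A\bigr]\\
&=C_FC_A\bigl(-\tfrac{424}9+\tfrac{688}9\zeta_2+\tfrac{20}3\zeta_3-64\zeta_4\bigr)+C_FT_Fn_\ell\bigl(\tfrac{176}9-\tfrac{128}9\zeta_2-\tfrac{16}3\zeta_3\bigr).\end{aligned} \tag{4.13}$$

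Adding Eq. (3.5), the P- and E-scheme jet function is Eq. (3.4) with $b_1^P=5\zeta_2C_F$ and

$$\boxed{\,b_2^P=C_FC_A\Bigl(\frac{2102}{81}+\frac{505\pi^2}{36}-\frac{41\zeta_3}9-\frac{29\pi^4}{36}\Bigr)-C_FT_Fn_\ell\Bigl(\frac{664}{81}+\frac{23\pi^2}9+\frac{44\zeta_3}9\Bigr).} \tag{4.14}$$

For three colors $b_2^P\simeq321.8-26.20\,n_\ell$, to be compared with $b_2^J\simeq252.3-19.36\,n_\ell$.

In momentum space, with $\mathcal L_k=\mu^{-1}[\ln^k(\hat s/\mu)/(\hat s/\mu)]_+$, the result reads

$$\begin{aligned}
mB_n^P={}&\delta(\hat s)+aC_F\bigl[8\mathcal L_1-4\mathcal L_0+\zeta_2\,\delta(\hat s)\bigr]\\
&+a^2C_F^2\Bigl[32\mathcal L_3-48\mathcal L_2+(16-56\zeta_2)\mathcal L_1+(28\zeta_2+64\zeta_3)\mathcal L_0-\bigl(8\zeta_2+32\zeta_3+\tfrac{27}4\zeta_4\bigr)\delta(\hat s)\Bigr]\\
&+a^2\Bigl[-8C_F\beta_0\mathcal L_2+8C_F(\chi+\beta_0)\mathcal L_1-(\gamma_1+2\zeta_2C_F\beta_0)\mathcal L_0\Bigr]\\
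&+a^2C_F\Bigl[C_A\bigl(\tfrac{2102}{81}+\tfrac{715}{18}\zeta_2-\tfrac{217}9\zeta_3-\tfrac{105}2\zeta_4\bigr)-T_Fn_\ell\bigl(\tfrac{664}{81}+\tfrac{10}9\zeta_2-\tfrac{20}9\zeta_3\bigr)\Bigr]\delta(\hat s).
\end{aligned}\tag{4.15}$$

The first line agrees with Ref. [1].

### 4.4 Consistency Checks

**Cusp anomalous dimension.** The function $\varphi$ is integrable at $z=0$. The constant multiplying $1/z$ in Eq. (4.9), which we computed and did not impose, is the known two-loop cusp anomalous dimension.

**Non-cusp anomalous dimension.** Let $\tilde S$ be the matrix element (3.2) with measurement $K^-$. This is the soft fragmentation function. In $\ln(m\tilde B_1\tilde S)$, the small-$z$ term $z^{-1-l\varepsilon}E^{-1-2l\varepsilon}$ of the $l$-loop spectrum cancels between the two functions. The remaining poles are

$$4C_F\Bigl\{\frac a\varepsilon+a^2\Bigl[-\frac{\beta_0}{2\varepsilon^2}+\frac1{2\varepsilon}\Bigl(\chi-C_A\int_0^1\varphi\,{\rm d}z\Bigr)\Bigr]\Bigr\}.$$

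With Appendix B this implies $\gamma_1+\gamma_1^S=8C_F[\chi+(2\zeta_3-2)C_A]$. The relation is satisfied by Eq. (3.5) and the published value [19]

$$\gamma_1^S=C_FC_A\bigl(36\zeta_3-\tfrac{220}{27}-\tfrac23\zeta_2\bigr)-C_FT_Fn_\ell\bigl(\tfrac{16}{27}+\tfrac83\zeta_2\bigr).$$

**Two-loop constants.** For two light-like lines, the spectrum ${\rm d}\omega_0$ is Eq. (4.9) with $\bar z/z\to1/(z\bar z)$ and $\varphi\to0$. Its integral with $e^{-\nu E}$ is the exponent of the Drell–Yan threshold soft function, while its integral with $e^{-\nu zE}$ is scaleless. Hence

$$\ln\frac{\tilde S\,\tilde S_{\rm DY}}{m\tilde B_1}=\int({\rm d}\omega-{\rm d}\omega_0)\bigl(e^{-\nu zE}-e^{-\nu E}\bigr).$$

At $\tilde L=0$, the $a^2$ coefficient of the right-hand side is

$$\begin{aligned}&-4C_F\Bigl[(1+\zeta_2)\chi+(2-\zeta_2+\zeta_3)\beta_0+C_A\!\int_0^1\!\varphi L\,{\rm d}z\Bigr]\\
&\qquad=C_FC_A\bigl(-\tfrac{424}9-\tfrac{136}9\zeta_2-\tfrac{68}3\zeta_3+32\zeta_4\bigr)+C_FT_Fn_\ell\bigl(\tfrac{176}9+\tfrac{32}9\zeta_2+\tfrac{16}3\zeta_3\bigr).\end{aligned} \tag{4.16}$$

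The published two-loop constants of the Laplace-space exponents are

| | $C_FC_A$ | $C_FT_Fn_\ell$ |
|---|---|---|
| $B$-decay shape function [19] | $-\frac{326}{81}-\frac{233}6\zeta_2-\frac{283}9\zeta_3+\frac{107}2\zeta_4$ | $-\frac8{81}+\frac{14}3\zeta_2+\frac{44}9\zeta_3$ |
| Drell–Yan [20] | $\frac{2428}{81}+\frac{67}9\zeta_2-\frac{22}9\zeta_3-30\zeta_4$ | $-\frac{656}{81}-\frac{20}9\zeta_2+\frac89\zeta_3$ |

The heavy quark is outgoing in $\tilde S$, whose constant exceeds the first row by $4\pi^2C_FC_A$ [10]. This offset can also be seen in the current of Ref. [16]. The bracket in Eq. (4.3) is ${\rm Re}(e^{i\pi\varepsilon}\mathcal F)$, with ${\rm Im}\,\mathcal F=-2\pi zL/\bar z+\mathcal O(\varepsilon)$, and making the heavy quark incoming conjugates $\mathcal F$. This shifts $I_{\rm virt}$ by $-4\pi^2\varepsilon zL/\bar z$, and hence the constant by $-4\pi^2C_FC_A$.

Adding both rows and the offset, and subtracting $b_2^J$, reproduces all seven coefficients in Eq. (4.16). This tests a logarithmic moment of $\varphi$ of the same weight as the one entering $b_2^P$.

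## 5 Light-Flavor Corrections

Terms generated by a single gluon dressed with vacuum polarization can be computed dispersively [21]. One emits a vector of mass $M$ and integrates with the spectral measure ${\rm d}a_{\rm eff}(M^2)$, where

$$a_{\rm eff}(M^2)=\int_{-\pi}^{\pi}\frac{{\rm d}\theta}{2\pi}\;a_V(M^2e^{i\theta})$$

and $a_V$ is the Euclidean effective charge. Its relevant terms are [21, 22]

$$a_V(q^2)=\sum_{n\ge0}a^{n+1}\beta_\ell^{\,n}\Bigl(\frac53+\ln\frac{\mu^2}{q^2}\Bigr)^{n}+a^3C_FT_Fn_\ell\Bigl(16\zeta_3-\frac{55}3-4\ln\frac{\mu^2}{q^2}\Bigr), \tag{5.1}$$

with $\beta_\ell=-\frac43T_Fn_\ell$.

### 5.1 bHQET

The square of the current $j$ does not depend on $M$, and at fixed $K^\pm$ the only constraint is $M^2<K^+K^-$. The spectrum is therefore the one-loop one with $a\to a_{\rm eff}(K^+K^-)$.

A term $(\mu^2/q^2)^u$ in $a_V$ acquires a factor $\sin(\pi u)/(\pi u)$ in $a_{\rm eff}$. The $E$ integral gives $\Gamma(-2u)$, and the $z$ integral gives the difference of Euler beta functions $B(-u,2+u)-B(-u,2-u)$. The contribution to $\Delta_0$ is then $4C_Fe^{2u\tilde L}F(u)$, with

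$$\begin{aligned}F(u)&=\frac{e^{-2u\gamma_E}\,\Gamma(1-2u)}{2u^2}\Bigl[1+u-\frac{\Gamma(2-u)}{\Gamma(1+u)\Gamma(2-2u)}\Bigr]\\&=\zeta_2-1+(\zeta_2+\zeta_3-2)\,u+\bigl(\zeta_3+\tfrac92\zeta_4-4\bigr)u^2+\dots\end{aligned} \tag{5.2}$$

The highest power of $n_\ell$ at every order follows:

$$\Delta_0\supset4C_F\sum_{n\ge0}a^{n+1}\beta_\ell^{\,n}\,\frac{{\rm d}^n}{{\rm d}u^n}\Bigl[e^{u(2\tilde L+5/3)}F(u)\Bigr]_{u=0}. \tag{5.3}$$

At three loops the exponent has four color structures [5]. The two without $C_A$ can be read off from the Abelian theory, where at this order only vacuum polarization contributes. Their non-logarithmic coefficients in $\Delta_0$ are

$$\delta_3\big|_{C_A=0}=\tfrac{64}9C_FT_F^2n_\ell^2\bigl(9\zeta_4+\tfrac{16}3\zeta_3+\tfrac{55}9\zeta_2-\tfrac{157}9\bigr)+4C_F^2T_Fn_\ell\bigl(16\zeta_2\zeta_3-20\zeta_3-\tfrac{67}3\zeta_2+\tfrac{79}3\bigr). \tag{5.4}$$

These are to be added to the 2-jettiness constants of Ref. [5].

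In the bracket of Eq. (5.2), $1+u$ belongs to the P-scheme and the last term to 2-jettiness, whose large-$\beta_0$ limit was studied in Ref. [23]. At $u=1/2$ they equal $3/2$ and $1$. In this limit the leading renormalon of the P-scheme jet function is therefore $3/2$ times the pole-mass renormalon of 2-jettiness. Since the P-scheme threshold does not depend on $m$, switching to a short-distance mass cannot remove it.

### 5.2 SCET

The same method gives the $\mathcal O(\alpha_s^2n_\ell)$ term of the SCET jet function $J_n^P(s)$ for any $X=s/m^2$, with $m$ the pole mass. Let the vector carry a fraction $y$ of the minus momentum. The measurement is $s=\vec p_\perp^{\;2}/(y\bar y)+M^2/y$, so that $M^2<ys$. The off-shellness of the parent quark is $s+m^2y/\bar y=s/\eta$, with $\eta=\bar yX/(\bar yX+y)$.

Squaring the sum of the emissions from the quark and from the Wilson line gives the rate

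$$2C_F\,{\rm d}a_{\rm eff}(M^2)\,\frac{{\rm d}s}s\,{\rm d}y\,\Bigl[\frac{1+\bar y^2}y\,\eta-\frac{2m^2+M^2}{s}\,\eta^2\Bigr].$$

The singularity at $y=0$ cancels when the massless rate, which has $\eta=1$, is subtracted. For $s>0$ we obtain

$$J_n^P-J_n^{m=0}=\frac{aC_F}s\Bigl\{f_0+a\beta_\ell\Bigl[\Bigl(\frac53+\ln\frac{\mu^2}s\Bigr)f_0+f_1\Bigr]\Bigr\}, \tag{5.5}$$

$$f_0=2\!\int_0^1\!{\rm d}y\;p\,,\qquad f_1=2\!\int_0^1\!{\rm d}y\,\bigl[y(\eta^2-1)-p\ln y\bigr],\qquad p=\frac{1+\bar y^2}y(\eta-1)-\frac{2\eta^2}X\,.$$

Partial fractions in $\bar yX+y$ give, with $\bar X=1-X$,

$$\begin{aligned}
f_0&=\frac{2(X^2-6X+2)}{\bar X^3}\ln X-\frac{1+5X}{\bar X^2}\,,\\
f_1&=\frac{2(X^2-6X+2)}{\bar X^3}\,{\rm Li}_2\Bigl(1-\frac1X\Bigr)+\frac{4\bar X-2X^2(1+2X)}{\bar X^4}\ln X+\frac{7-11X}{2\bar X^2}-\frac{X^2(5+X)}{\bar X^3}-1\,.
\end{aligned}\tag{5.6}$$

Virtual graphs only affect $\delta(s)$. Its coefficient is fixed by infrared safety, which requires the cumulative jet function to approach the massless one for $s_c\gg m^2$:

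$$\Sigma_n^P(s_c)=\Sigma_n^{m=0}(s_c)-\int_{s_c}^\infty{\rm d}s\,\bigl(J_n^P-J_n^{m=0}\bigr). \tag{5.7}$$

At one loop this reproduces Ref. [1], including the delta function.

At two loops we can test the bHQET limit. Set $\mu=m$ and $\ell=\ln X$. The coefficient of $a^2C_F\beta_\ell/s$ in $J_n^{m=0}$ is $-2\ell^2+\frac{29}3\ell-\frac{247}{18}+4\zeta_2$ [24]. As $X\to0$, one has $f_0\to4\ell-1$ and $f_1\to-2\ell^2+4\ell+\frac52-4\zeta_2$. The total is $-8\ell^2+\frac{64}3\ell-\frac{116}9$, in agreement with Eq. (4.15).

## 6 Resummed Cross Section

Equation (3.1) implies $\tilde\sigma_P=e^{2\Delta_0}\,\tilde\sigma_J$, and $\Delta_0$ is renormalization-group invariant. Let $\hat\Sigma_J(\tau)$ be the N³LL partonic cumulative 2-jettiness distribution of Ref. [8], taken at zero width and with $\tau$ measured from threshold. Expanding $e^{2\Delta_0}$ at the jet scale $\mu_B\sim Q^2\tau/m$, and using $\tilde L\to-\mathcal L_0$, we find

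$$\hat\Sigma_P(\tau)=\bigl[1+2a\delta_1+2a^2(\delta_1^2+\delta_2)\bigr]\hat\Sigma_J(\tau)-4a^2\beta_0\delta_1\!\int\!{\rm d}\hat s\;\mathcal L_0(\hat s)\,\hat\Sigma_J\Bigl(\tau-\frac{m\hat s}{Q^2}\Bigr). \tag{6.1}$$

Here $a$ and $\mathcal L_0$ are evaluated at $\mu=\mu_B$. This is the N³LL distribution for P- and E-scheme thrust in the region $Q^2\tau\ll m^2\ll Q^2$. The evolution kernels and the treatment of the rapidity logarithm in $H_m$ [6] are those of 2-jettiness.

For $C/6$ the same relation holds between the P- and M-scheme distributions. For heavy jet mass, each hemisphere receives one factor $e^{\Delta_0}$ in its own Laplace variable. The two-loop soft functions for both observables are known [25].

## 7 Conclusions

We have computed the two-loop bHQET jet function for the P- and E-schemes in closed form, Eqs. (4.14) and (4.15), and for a continuous family of schemes as a single integral, Eq. (4.11). This raises P- and E-scheme thrust, heavy jet mass and C-parameter from N²LL to N³LL in the bHQET regime. Beyond two loops we have found two three-loop color structures and the leading-flavor series. The latter has a renormalon that a change of mass scheme does not cancel.

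Our results hold at parton level, at leading power and for stable quarks, and we have not studied their numerical impact. In SCET, the two-loop distributions at $s=0$ now follow from those of Ref. [7] on multiplying by $e^{\Delta_0}$, and Sec. 5.2 gives the complete $n_\ell$ term. N³LL accuracy for $Q^2\tau\sim m^2$ still requires the non-distributional $C_F^2$, $C_FC_A$ and secondary heavy-quark terms. The three-loop $C_FC_A^2$ and $C_FC_AT_Fn_\ell$ constants also remain open.

## A Phase-Space Integrals

**Integrals independent of $z$.** We trade the two transverse momenta for $\vec K_\perp$ and $\vec p_\perp=\vec k_{1\perp}-x\vec K_\perp$. Their squares are $\bar\kappa K^+K^-$ and $x\bar x\kappa K^+K^-$, and we call their relative angle $\phi'$. The measure becomes ${\rm d}x\,{\rm d}\kappa\,(x\bar x\kappa\bar\kappa)^{-\varepsilon}$, and

$$y-x=(1-2x)\kappa+2\sqrt{x\bar x\kappa\bar\kappa}\,\cos\phi' .$$

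The average of $(y-x)^2$ over $\phi'$ is $(1-2x)^2\kappa^2+2x\bar x\kappa\bar\kappa/(1-\varepsilon)$. Only beta functions remain, and they give Eq. (4.7).

**Integrals $T_2$, $T_3$ and $T_4$.** Define $\rho=z/\bar z$ and $\Phi(c)=\int_0^1{\rm d}y\,(y\bar y)^{-\varepsilon}/(y+c)$. We need

$$\Phi(\rho)=-L+\varepsilon\bigl[2{\rm Li}_2(\bar z)+\tfrac12L^2\bigr],\qquad \Phi(c)=\Gamma(\varepsilon)\Gamma(1-\varepsilon)c^{-\varepsilon}+B(-\varepsilon,1-\varepsilon)+R(c).$$

The remainder $R(c)=\ln(1+c)+\mathcal O(\varepsilon)$ vanishes at $c=0$. Subtracting the behavior at $x=0$ we obtain

$$T_2=\frac{2z-1}{\bar z}\int_0^1\!{\rm d}x\,\frac{\Phi(\rho\bar x)}{x^{1+\varepsilon}\bar x^{\varepsilon}}=\Bigl(\frac1{\bar z}-2\Bigr)\Bigl[\frac L\varepsilon-2{\rm Li}_2(\bar z)-\frac{L^2}2+\zeta_2-{\rm Li}_2(z)\Bigr],$$

$$T_3=-2\int_0^1\!{\rm d}x\,\frac{\Phi(\rho x)}{x^{1+\varepsilon}\bar x^{\varepsilon}}=-\frac1{\varepsilon^2}-\frac{L-\bar L}\varepsilon+\frac{(L-\bar L)^2}2+3\zeta_2-2{\rm Li}_2(z)-\bar L^2 .$$

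The last integral is finite: $T_4=4z^2L/\bar z+4z\bar L$.

**Integral $T_1$.** We replace $x$ by $t=x\bar y/(y\bar x)$. For $t<1$ the azimuthal average of $1/\kappa$ is $f(t)/(y\bar x)$, with

$$f(t)={}_2F_1(1,1+\varepsilon;1-\varepsilon;t)=\bar t^{\,-1-2\varepsilon}\bigl[1+2\varepsilon^2{\rm Li}_2(t)+\mathcal O(\varepsilon^3)\bigr].$$

For $t>1$, $f(t)$ is replaced by $f(1/t)/t$. Mapping this region onto the unit interval gives

$$T_1=\int_0^1{\rm d}t\,f(t)\bigl[t^{-1-\varepsilon}h(t)+t^\varepsilon h(1/t)\bigr],$$

$$h(t)=\int_0^1{\rm d}y\,\Bigl(\frac{\bar y+ty}{y\bar y}\Bigr)^{2\varepsilon}\,\frac{2/y+2t/\bar y-1-t}{1-\bar z\,\bar t\,y}\,.$$

Let $q=z+\bar zt$ and $q'=\bar z+zt$. Extracting the poles at $y=0$ and $y=1$, we have $h=-(1+t^{1+2\varepsilon}/q)/\varepsilon+\hat h$, with

$$\hat h(t)=\Bigl[\frac{1+t}{\bar z\,\bar t}-\frac{2z\bar t}q\Bigr]\ln q+\mathcal O(\varepsilon).$$

One more order is needed at the endpoints:

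$$\hat h(0)=\Bigl(2-\frac1{\bar z}\Bigr)\bigl[-L+2\varepsilon\,{\rm Li}_2(\bar z)\bigr],\qquad \hat h(1)=-2+8(\zeta_2-1)\,\varepsilon .$$

The pole part of $h$ contributes $-Y/\varepsilon$ to $T_1$, where

$$Y=\int_0^1{\rm d}t\,f(t)\Bigl[t^{-1-\varepsilon}+t^\varepsilon+\frac{t^\varepsilon}q+\frac{t^{-\varepsilon}}{q'}\Bigr].$$

Using $1/q=1+\bar z\bar t/q$ and $1/q'=1+z\bar t/q'$ we find

$$\begin{aligned}Y&=B(-2\varepsilon,-\varepsilon)+2B(-2\varepsilon,1+\varepsilon)+B(-2\varepsilon,1-\varepsilon)-4\zeta_2\varepsilon+\int_0^1\!{\rm d}t\;\bar t^{\,-2\varepsilon}\Bigl[\frac{\bar z\,t^\varepsilon}q+\frac{z\,t^{-\varepsilon}}{q'}\Bigr]\\
&=-\frac3\varepsilon-L-\bar L+\varepsilon\Bigl[{\rm Li}_2(\bar z)+3{\rm Li}_2(z)-2\zeta_2+\frac{\bar L^2-L^2}2\Bigr].\end{aligned}$$

The term $-4\zeta_2\varepsilon$ in the first line comes from the dilogarithm in $f$.

The function $\hat h$ contributes $-[\hat h(0)+\hat h(1)]/\varepsilon$ plus two finite integrals:

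$$\int_0^1\!{\rm d}t\,\frac{\hat h(t)-\hat h(0)}t=-\Bigl(2+\frac1{\bar z}\Bigr)\Bigl[{\rm Li}_2(\bar z)+\frac{L^2}2\Bigr],$$

$$\int_0^1\!{\rm d}t\,\frac{\hat h(t)+\hat h(1/t)+4}{\bar t}=2{\rm Li}_2(z)+2\bar L-4+\frac{zL^2-2zL+{\rm Li}_2(\bar z)-{\rm Li}_2(z)+\zeta_2}{\bar z}\,.$$

Both follow from partial fractions and $\int_0^1{\rm d}t\,[\ln(1-ct)+ct]/t^2=-c-\bar c\ln\bar c$. Altogether,

$$\begin{aligned}T_1={}&\frac3{\varepsilon^2}+\frac1\varepsilon\Bigl[2+\bar L+\Bigl(3-\frac1{\bar z}\Bigr)L\Bigr]+4+\Bigl(\frac1{\bar z}-6\Bigr)\zeta_2+\Bigl(\frac2{\bar z}-7\Bigr){\rm Li}_2(\bar z)\\&-\Bigl(1+\frac1{\bar z}\Bigr){\rm Li}_2(z)+\Bigl(\frac1{\bar z}-3\Bigr)\frac{L^2}2-\frac{\bar L^2}2-\frac{2zL}{\bar z}+2\bar L\,.\end{aligned}$$

Adding the four integrals and using ${\rm Li}_2(z)=\zeta_2-{\rm Li}_2(\bar z)-L\bar L$ gives Eq. (4.8).

## B Moments of the Spectrum

The terms of Eq. (4.11) without $\varphi$ require

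$$\int_0^1{\rm d}z\,\frac{\bar z}z\,\bar L=1-\zeta_2\,,\qquad \int_0^1{\rm d}z\,\frac{\bar z}z\,L\bar L=\zeta_2+\zeta_3-2\,.$$

The table lists the integral over $(0,1)$ of each term of $\varphi$ against the three weights used in the text.

| Term of $\varphi$ | Weight $1$ | Weight $L$ | Weight $\bar L$ |
|---|---|---|---|
| $2{\rm Li}_2(\bar z)$ | $2\zeta_2-2$ | $6-2\zeta_2-4\zeta_3$ | $6-4\zeta_2$ |
| $-L^2$ | $-2$ | $6$ | $6-2\zeta_2-2\zeta_3$ |
| $2\bar L^2$ | $4$ | $4\zeta_2+4\zeta_3-12$ | $-12$ |
| $2\bar L/z$ | $-2\zeta_2$ | $2\zeta_3$ | $4\zeta_3$ |
| $2L\bar L/z$ | $2\zeta_3$ | $-4\zeta_4$ | $-\zeta_4$ |
| $-2\bar L^2/z$ | $-4\zeta_3$ | $\zeta_4$ | $12\zeta_4$ |
| $(4z-2)(L-\bar L)$ | $2$ | $-3$ | $-3$ |
| **Sum** | $2-2\zeta_3$ | $2\zeta_2+2\zeta_3-3\zeta_4-3$ | $11\zeta_4+2\zeta_3-6\zeta_2-3$ |
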